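\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\str}{str}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ot}{\otimes}
\newcommand{\Ur}{U_{\mathrm{res}}}
\newcommand{\Ui}{U^{\mathrm{int}}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Mev}{\widetilde{M}^{\mathrm{ev}}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
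\newcommand{\Theorem}{\textbf{Theorem.} }
\newcommand{\Prop}{\textbf{Proposition.} }
\newcommand{\Lemma}{\textbf{Lemma.} }
\newcommand{\Coro}{\textbf{Corollary.} }
\newcommand{\Rem}{\textbf{Remark.} }
\newcommand{\Step}[1]{\medskip\noindent\emph{Step #1)}}

\begin{document}
\title[Demazure operators and quantum differential operators]
{Demazure operators and the global sections of quantum differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the differential operators on a quantum flag
manifold have no higher cohomology, and that their global sections come from
the ad-integrable part of the quantum group. The cohomology is realized as a
Hochschild homology group, on which Demazure operators act. One argument
covers odd roots of unity and all parameters that are not roots of unity.
\end{abstract}
\maketitle

\section{Introduction.}

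\subsection{Summary.}
\subsubsection{}
Localization for quantum groups rests on one computation. The derived global
sections of the extended sheaf of quantum differential operators are
$R\Ind\tM$, where $\tM$ is the universal Verma module. They should be
concentrated in degree $0$ and equal to $\Ui\ot_Z U^0$, the ad-integrable
part of the quantum group with its Harish-Chandra center enlarged to the
toral part. There is a similar statement for each Verma module.

This is the main theorem of Backelin and Kremnizer's paper \cite{BK}. It is
stated there for roots of unity of odd order at least the Coxeter number, for
all but finitely many of the $q$ that are not roots of unity, and for an
integral form after inverting an unspecified polynomial $f(t)$. Theorem
\ref{main} below proves all of this. It also shows that one can take $f=t-1$,
and that the Coxeter number plays no role.

\subsubsection{}
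The argument in \cite{BK}, which follows on \cite{BK06,BK08}, starts at a
root of unity. It uses the Frobenius center, the generic Azumaya property, a
theorem of Ginzburg and Kumar and the classical localization theorem. It then
reaches other $q$ by generic flatness.

The root of unity case has nevertheless continued to be treated as open; see
the introduction to \cite{Vu}.\footnote{In \cite{BK} the vanishing is deduced
by filtering the tensor product of a Verma module and a finite dimensional
module. Over the Borel subgroup the subquotients are Verma modules twisted by
characters, and we do not see how the argument covers these.} Tanisaki states
it as a conjecture in \cite{T2}. In \cite{T3} he points out a gap in
\cite{BK08} and proves a weak form for roots of unity of prime power order,
using canonical bases and the case $q=1$. In \cite{T4} he treats type $A$ by
means of a Koszul complex.

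\subsubsection{}
Our proof uses none of these methods, and it never compares two values of
$q$ to obtain the result over a field. Up to a free extension of scalars,
$\tM$ is the coordinate ring of the quantum Borel subgroup $B$. Therefore
$R\Ind\tM$ is a Hochschild homology of the derived category of $B$-modules.
Functors act on Hochschild homology, and exact triangles of functors become
linear relations. Rank one induction thus gives Demazure operators on
$R\Ind\tM$. Their product along the longest word factors through $\Ui$, which
lies in degree $0$. A formal identity among Demazure operators then gives the
vanishing, the surjectivity and the injectivity at once.

\subsubsection{}
The ingredients have the following origins. The passage to the coordinate
ring of $B$ is as in \cite{T2,T3}. Additivity and invariance of Hochschild
homology are as in Keller's work \cite{Ke}; we reprove the little that we
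need. That functions on a group modulo conjugation form the trace of its
category of representations is familiar from \cite{BFN,BN}. The calculation
with Demazure operators is modelled on the K\"unneth formula
$K_T=R(T)\ot_{R(G)}K_G$ in equivariant $K$-theory, \cite{KL,P,HLS}. What we
add is the observation that this calculation applies to $R\Ind\tM$. The
Appendix contains auxiliary facts that are essentially known.

\subsection{Preliminaries.}
\subsubsection{}\label{ground}
Let $\g$ be a semisimple Lie algebra with simple roots $\alpha_i$,
fundamental weights $\omega_i$, root lattice $\Lambda_r$, weight lattice
$\Lambda$ and Weyl group $W$. Short roots satisfy $(\alpha,\alpha)=2$, and
$\rho=\sum\omega_i$. Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$ of
the longest element.

Call $q\neq0$ \emph{admissible} if it is not a root of unity, or if it has
odd order $\ell>1$, with $\ell\neq3$ when $\g$ has a factor $G_2$. Our ground
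ring $k$ is one of the following:
\begin{itemize}
\item a field of characteristic $0$ with an admissible element $q$;
\item a localization $\A$ of $\C[t,t^{-1}]$ in which $t-c$ is invertible for
every inadmissible $c$. Here $q=t$.
\end{itemize}
This includes all roots of unity considered in \cite{BK}. It also includes
the ring of parameters used there, once $t-1$ is inverted.

We follow the conventions of \cite{J}. Thus
$\Delta E_i=E_i\ot1+K_{\alpha_i}\ot E_i$ and $\ad(u)v=\sum u_1vS(u_2)$. (The
right actions of \cite{BK} differ from these by the usual symmetries.) Let
$U=U^-U^0U^+$ be the De Concini--Kac form, where $U^0$ has the basis
$K_\lambda$, $\lambda\in\Lambda$. Let $\Ur=\Ur^-\Ur^0\Ur^+$ be Lusztig's
form. It acts on $U$ by $\ad$, see \cite[\S1]{T2}, and $\Ui\subset U$ is the
sum of the submodules that are finitely generated over $k$.

\subsubsection{}
Let $Q$ stand for $B$, $P_i$ or $G$. Let $\Ur(Q)$ be generated by $\Ur^0$,
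$\Ur^+$ and the $F_j^{(n)}$ for, respectively, no $j$, $j=i$, or all $j$. A
\emph{$Q$-module} is an integrable $\Ur(Q)$-module with weights in $\Lambda$.
The $B$-module of rank one and weight $\mu$ is $k_\mu$, and its character is
$\chi_\mu$.

Let $\cO(Q)\subset\Ur(Q)^*$ be the space of matrix coefficients. The modules
$\cO(B)$ and $\cO(G)$ are free over $k$ and commute with base change,
\cite[\S3]{T3}. We write $\cO(Q)_{\ad}$ for $\cO(Q)$ with the action
$uf=f\circ\ad(Su)$. We write $V$ for $\cO(G)$ with the action
$(uf)(v)=f(S^{-1}(u)v)$. Then
$$\Ind_Q^GX=(V\ot X)^Q.$$
Put $\Ind=\Ind_B^G$ and $\Ind_i=\Ind_B^{P_i}$. We freely use Frobenius
reciprocity and the tensor identity, \cite{APW}. Over a field, direct sums of
injective modules are injective, and so is the tensor product of an injective
module with any module.

\subsubsection{}\label{phi}
The universal Verma module $\tM=U/UU^+_{>0}$ is a $B$-module via $\ad$. It
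is also a free right $U^0$-module, and the two actions commute. For an
algebra homomorphism $\tau:U^0\to k$ put $M(\tau)=\tM/\tM\ker\tau$. The
derived global sections of the extended and the $\tau$-twisted differential
operators are $R\Ind\tM$ and $R\Ind M(\tau)$, see \cite{BK}.

Let $R=\Z[\Lambda]$, with basis $e^\lambda$. We map $R$ to $U^0$ by
$e^\lambda\mapsto q^{(2\rho,\lambda)}K_{2\lambda}$. The Harish-Chandra
isomorphism identifies the Harish-Chandra center $Z\subset\Ui$ with
$k\ot R^W\subset U^0$, \cite{DK}. Put $\tU=\Ui\ot_ZU^0$ and
$U^\tau=\tU/\tU\ker\tau$. The projection $\Ui\to\tM$ gives a map
$\Ui\to\Ind\tM$ by Frobenius reciprocity. Its $U^0$-linear extension is the
algebra map
$$\phi:\tU\longrightarrow\Ind\tM$$
of \cite{BK}. We must show that it is bijective.

\subsubsection{}\label{facts}
We quote three standard results. In the first two $k$ is a field.

\smallskip\noindent\textbf{(R)} \emph{Rank one}, \cite[\S4]{APW}. Let
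$n=\langle\mu,\alpha_i^\vee\rangle$. If $n\le0$, then $R\Ind_ik_\mu$ lies in
degree $0$, has weights $\mu,\mu+\alpha_i,\dots,s_i\mu$, and maps onto
$k_\mu$ by evaluation. If $n>0$, it lies in degree $1$ and has weights
$\mu-\alpha_i,\dots,s_i\mu+\alpha_i$ (none if $n=1$). All multiplicities are
$1$.

\smallskip\noindent\textbf{(K)} \emph{Kempf vanishing}, \cite{RH,Wo}. For
dominant $\lambda$, $R\Ind k_{-\lambda}$ lies in degree $0$, has the
character of the simple $\g$-module of lowest weight $-\lambda$, and maps
onto $k_{-\lambda}$ by evaluation.

\smallskip\noindent\textbf{(P)} \emph{Duality for $R$}, \cite{S},
\cite[Proposition 1.6]{KL}; see also \cite[\S\S1--2]{HLS}. Put
$$\partial_if=\frac{f-e^{-\alpha_i}s_if}{1-e^{-\alpha_i}},\qquad
\partial=\partial_{i_1}\cdots\partial_{i_N},\qquad
\delta=\prod_{\alpha>0}(1-e^{-\alpha}).$$
Then $\partial f=\sum_{w\in W}w(f/\delta)$, and $R$ has bases $(a_j)$ and
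$(b_j)$ over $R^W$ such that $\partial(a_jb_l)$ is $1$ for $j=l$ and $0$
otherwise.

\section{Global sections and Hochschild homology.}

\subsection{}
We first describe the group on which the Demazure operators will act. In this
subsection $k$ is a field. To keep categories small, all modules are taken to
be of countable dimension.

\subsubsection{}\label{defs}
Let $\cC$ be a dg category and $M$ a $\cC$-bimodule, so that $M(X,Y)$ is
contravariant in $X$ and covariant in $Y$. The Hochschild complex is
$$C(\cC,M)=\bigoplus_{n\ge0}\ \bigoplus_{X_0,\dots,X_n}
M(X_n,X_0)\ot\cC(X_{n-1},X_n)\ot\cdots\ot\cC(X_0,X_1)[n].$$
It preserves quasi-isomorphisms, cones and direct limits in $M$. For a left
module $L$ and a right module $L'$ we have
$C(\cC,L\ot L')=L'\ot^{\mathbb L}_{\cC}L$. If $L'=\cC(-,Y)$, this is
quasi-isomorphic to $L(Y)$. We refer to this fact as Yoneda's lemma.

For $Q=B$ or $G$, let $\cD_Q$ be the dg category of bounded below complexes
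of injective $Q$-modules with finite dimensional total cohomology. Put
$$M(X,Y)=\Hom^\bullet_Q(X,V\ot Y),\qquad H_Q=H^*C(\cD_Q,M).$$

A \emph{$V$-functor} is a dg functor $F$ between bounded below complexes of
injectives that sends $\cD_Q$ to $\cD_{Q'}$, together with a natural
isomorphism $F(V\ot X)\cong V\ot FX$. Morphisms of $V$-functors must respect
these isomorphisms. A $V$-functor acts on $M$, so it induces a map
$F_*:H_Q\to H_{Q'}$ of degree $0$, and $(FF')_*=F_*F'_*$.

Fix an injective resolution $J$ of the trivial $B$-module. By the tensor
identity, (R) and Lemma \ref{demazure}, the following are $V$-functors:
\begin{align*}
\res&:\cD_G\to\cD_B,&X&\mapsto X\ot J,\\
\ind&:\cD_B\to\cD_G,&X&\mapsto\Ind X,\\
D_i&:\cD_B\to\cD_B,&X&\mapsto(\Ind_iX)\ot J.
\end{align*}
So is $X\mapsto X\ot Y$, for any bounded below complex $Y$ of $B$-modules
with finite dimensional cohomology.

\subsubsection{}\label{additivity}
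\Lemma \emph{If $0\to F'\to F\to F''\to0$ is an exact sequence of
$V$-functors, then $F_*=F'_*+F''_*$. If $F$ is acyclic on $\cD_Q$, then
$F_*=0$. Consequently $\Cone(F'\to F)_*=F_*-F'_*$, and quasi-isomorphic
$V$-functors induce the same map.}

\begin{proof}
Let $\cE$ be the dg category of short exact sequences in $\cD_{Q'}$. It
carries the bimodule of maps from one sequence to $V$ tensor another. The
three terms of a sequence give maps $p',p,p'':H^*C(\cE)\to H_{Q'}$. The given
sequence of functors maps $\cD_Q$ to $\cE$, so it suffices to show that
$p=p'+p''$.

Let $\cE_0\subset\cE$ consist of the sequences $(X=X\to0)$ and $(0\to X=X)$.
Every sequence in $\cE$ splits degreewise, so it is the cone of a morphism in
$\cE_0$. The hypothesis of Lemma \ref{compare} for $\cE_0\subset\cE$ holds
when $Y\in\cE_0$, by Yoneda's lemma, and it passes to cones. Hence
$H^*C(\cE_0)=H^*C(\cE)$. There are no nonzero maps from a sequence of the
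first kind to one of the second kind, even after tensoring with $V$. So
$C(\cE_0)$ is the direct sum of the complexes for the two kinds. On each
summand $p=p'+p''$ is evident.

An acyclic object of $\cD_{Q'}$ is contractible. Thus $M$, and with it the
Hochschild complex, is acyclic on the full subcategory of such objects. This
gives the second claim. The cone of the identity now shows that
$F[1]_*=-F_*$, and the rest follows.
\end{proof}

\subsubsection{}\label{trace}
For $\mu\in\Lambda$ define an operator $m_\mu$ on $\cO(B)$ by
$(m_\mu f)(v)=q^{-(2\rho,\mu)}\sum f(v_1)\chi_\mu(v_2)$.

\medskip\noindent
\Prop \emph{There are isomorphisms $H_G\cong\cO(G)_{\ad}$, in degree $0$, and
$H_B\cong R^*\Ind\cO(B)_{\ad}$. Under them $\res_*$ is induced by the
restriction $\cO(G)\to\cO(B)$, and $(-\ot k_\mu)_*$ is induced by $m_\mu$.}

\begin{proof}
We show that $H_Q\cong R^*\Ind_Q^G\cO(Q)_{\ad}$. Let $\cK$ be the dg category
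of pairs $A\subset I$, where $I\in\cD_Q$ and $A$ is a finite dimensional
subcomplex with the same cohomology. A morphism is a graded map $I\to I'$
that sends $A$ into $A'$.

Each $I$ is the directed union of such subcomplexes $A$. Indeed, any finite
dimensional subcomplex can be enlarged so that it surjects on cohomology.
Its superfluous classes can then be killed one degree at a time, from the top
down. This process stops because $I$ is bounded below.

\Step{a} \emph{$C(\cK,M)\to C(\cD_Q,M)$ is a quasi-isomorphism.}
Fix $I'$. The $\cK$-module $(A\subset I)\mapsto\Hom^\bullet_Q(I,I')$ is the
directed union of the modules represented by the pairs $A'\subset I'$. By
Yoneda's lemma, Lemma \ref{compare} applies.

\Step{b} \emph{$C(\cK,M)$ computes $R\Ind_Q^G$ of the complex of $Q$-modules
$C(\cK,A'\ot A^*)$.} Restriction to $A$ is a quasi-isomorphism
$$M(I,I')\longrightarrow\Hom^\bullet_Q(A,V\ot I')=\Ind_Q^G(I'\ot A^*).$$
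So $C(\cK,M)$ is quasi-isomorphic to $\Ind_Q^GC(\cK,I'\ot A^*)$. The complex
$C(\cK,I'\ot A^*)$ consists of injective modules, and it is quasi-isomorphic
to its subcomplex $C(\cK,A'\ot A^*)$. It is unbounded, but it still computes
$R\Ind_Q^G$, since this functor has finite cohomological dimension (Lemma
\ref{demazure}).

\Step{c} \emph{$C(\cK,A'\ot A^*)$ is quasi-isomorphic to $\cO(Q)_{\ad}$.}
For $\varphi\in A\ot A^*=\End_k(A)$ and $v\in\Ur(Q)$ put
$$c(\varphi)(v)=\str_A(K_{-2\rho}\,\varphi\,v),$$
where $\str$ is the supertrace. The quantum trace is invariant, so $c$ is
$Q$-linear. It kills graded commutators with $Q$-linear maps, the
differential included. Extended by zero on the terms with $n>0$, it is
therefore a map of complexes $C(\cK,A'\ot A^*)\to\cO(Q)_{\ad}$.

Give $\cO(Q)$ the regular action $(uf)(v)=f(vu)$, and let $Y$ run over its
finite dimensional submodules. Then
$A^*=\varinjlim_Y\Hom^\bullet_Q(A,Y)$. Let $J_Q$ be an injective resolution
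of the trivial $Q$-module. The $\cK$-module represented by
$Y\subset Y\ot J_Q$ maps onto $\Hom^\bullet_Q(A,Y)$, with acyclic kernel
$\Hom^\bullet_Q(I/A,Y\ot J_Q)$. By Yoneda's lemma, $C(\cK,A'\ot A^*)$ is thus
quasi-isomorphic to $\varinjlim Y=\cO(Q)$. On this space $c$ sends $y$ to the
function $v\mapsto y(vK_{-2\rho})$, so it is bijective.

\Step{d} The two functors act on pairs, sending $A\subset I$ to
$A\subset I\ot J$ and to $A\ot k_\mu\subset I\ot k_\mu$. The maps in Steps
a) and b) commute with these actions. In the first case $c(\varphi)$ is
replaced by its restriction to $\Ur(B)$. In the second it is replaced by
$c(\varphi\ot1)=m_\mu c(\varphi)$.
\end{proof}

\subsection{}
We now turn to the theorem.

\subsubsection{}\label{main}
\Theorem \emph{Let $k$ be any ground ring as in \ref{ground}.}

\emph{\textbf{i)} The map $\phi:\tU\to\Ind\tM$ is an isomorphism, and
$R^{>0}\Ind\tM=0$.}

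\emph{\textbf{ii)} For every $U^0$-module $L$, the map $\phi$ induces an
isomorphism $\tU\ot_{U^0}L\to\Ind(\tM\ot_{U^0}L)$, and
$R^{>0}\Ind(\tM\ot_{U^0}L)=0$. In particular, for every $\tau$,}
$$U^\tau\cong(\Ind\tM)/(\Ind\tM)\ker\tau\cong\Ind M(\tau),\qquad
R^{>0}\Ind M(\tau)=0.$$

\begin{proof}
In Steps a) to d), $k$ is a field. Put $H=H_B$, and write $D_i$, $\res$ and
$\ind$ also for the induced maps. Let $e^\lambda\in R$ act on $H$ by
$(-\ot k_{-\lambda})_*$. A bounded below complex $Y$ with finite dimensional
cohomology is quasi-isomorphic to an iterated extension of shifts of modules
$k_\mu$. By Lemma \ref{additivity}, $(-\ot Y)_*$ is therefore multiplication
by the Euler characteristic $[Y]\in R$, normalized by
$[k_{-\lambda}]=e^\lambda$.

\Step{a} \emph{For $f\in R$ and $h\in D_iH$ we have
$D_i(fh)=\partial_i(f)h$. Moreover $H=R\cdot D_iH$.}

Put $Y=\Ind_i(J\ot k_{-\lambda})$. Then $[Y]=\partial_ie^\lambda$ by (R). The
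tensor identity gives
$$D_i(D_iX\ot k_{-\lambda})\cong(\Ind_iX)\ot Y\ot J,$$
and this maps quasi-isomorphically to $D_iX\ot Y\ot J$. Hence
$D_ie^\lambda D_i=\partial_i(e^\lambda)D_i$, which is the first claim.

Let $T$ be the cone of the evaluation map $D_i\to(-\ot J)$, so that
$T_*=1-D_i$. Consider the functor $X\mapsto T(TX\ot k_{-\omega_i})$. On the
derived category it is exact, and it commutes with tensoring on the left by
finite dimensional $P_i$-modules. By (R), $Tk=0$ and
$Tk_{\omega_i}=k_{\omega_i}$, so our functor kills $k$ and $k_{\omega_i}$.
Now tensor repeatedly with the $P_i$-modules $k_{\pm\omega_j}$, $j\ne i$, and
with $\Ind_ik_{-\omega_i}$, whose two weights pair with $\alpha_i^\vee$ to
$\pm1$. It follows that the functor kills every $k_\mu$, and hence all of
$\cD_B$. So $(1-D_i)e^{\omega_i}(1-D_i)=0$, that is,
$$x=D_ix+e^{-\omega_i}D_i\bigl(e^{\omega_i}(1-D_i)x\bigr)\qquad(x\in H).$$
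This is the second claim.

\Step{b} \emph{$H=R\cdot D_{i_1}\cdots D_{i_N}H$.}

Define operators on $H$ and on $R$ by
$$\sigma_i=e^{\alpha_i}+(1-e^{\alpha_i})D_i,\qquad
\bar\partial_i=\partial_i-1=(e^{\alpha_i}-1)^{-1}(1-s_i).$$
By Step a), $H$ is spanned by the elements $gh$ with $g\in R$ and
$h\in D_iH$. On these, $D_i$ and $\sigma_i$ act through the action of
$\partial_i$ and $s_i$ on $g$. The following identities therefore hold on
$H$, because they hold on $R$:
$$\sigma_i^2=1,\qquad D_if=fD_i+\bar\partial_i(f)\sigma_i\qquad(f\in R).$$
Moving $f$ to the left by the second one gives
\begin{equation}\label{leibniz}
D_{i_1}\cdots D_{i_N}f=\sum_{\Sigma\subset\{1,\dots,N\}}
\bar\partial_\Sigma(f)\,X_\Sigma .
\end{equation}
Here $\bar\partial_\Sigma$ is the ordered product of the $\bar\partial_{i_m}$
with $m\in\Sigma$. The operator $X_\Sigma$ is obtained from
$D_{i_1}\cdots D_{i_N}$ by replacing $D_{i_m}$ with $\sigma_{i_m}$ for
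$m\in\Sigma$.

By (P), $f=\sum_ja_j\partial(b_jf)$ for all $f\in R$. The elements of $W$ are
linearly independent over the fraction field of $R$. So $\sum_ja_jw(b_j)$ is
$\delta$ for $w=1$ and $0$ otherwise. Put $b'_j=w_0b_j$. Then
$\sum_ja_j\bar\partial_\Sigma(b'_j)$ is $\delta$ times the coefficient of
$w_0$ in $\bar\partial_\Sigma$. This coefficient is $0$ if $|\Sigma|<N$, and
it is $\prod_{\alpha>0}(1-e^\alpha)^{-1}$ if $|\Sigma|=N$. Thus
\eqref{leibniz} yields
$$\sum_ja_j\,D_{i_1}\cdots D_{i_N}\,b'_j
=(-1)^Ne^{-2\rho}\,\sigma_{i_1}\cdots\sigma_{i_N}.$$
The right hand side is invertible, and the claim follows.

\Step{c} \emph{$\res$ is injective, and $H=\bigoplus_ja_j\res H_G$.}

By the tensor identity, (K) and (R), we have $\ind\circ\res=1$ and
$D_i\circ\res=\res$. In particular $\res$ is injective and
$\res H_G\subset D_iH$. Step a) now gives
\begin{equation}\label{top}
D_{i_1}\cdots D_{i_N}(fh)=\partial(f)h\qquad(f\in R,\ h\in\res H_G).
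\end{equation}
By Lemma \ref{demazure}, the natural morphism of $V$-functors
$\res\circ\ind\to D_{i_1}\cdots D_{i_N}$ is a quasi-isomorphism. Hence the
image of $D_{i_1}\cdots D_{i_N}$ lies in $\res H_G$. By \eqref{top},
$\res H_G$ is then stable under $R^W$. So Step b) gives
$H=\sum_ja_j\res H_G$. Suppose that $\sum_ja_jh_j=0$ with $h_j\in\res H_G$.
Applying $D_{i_1}\cdots D_{i_N}b_l$ and using \eqref{top}, we get $h_l=0$.

\Step{d} \emph{\textbf{i)} holds over a field.}

Let $\Mev\subset\tM$ be the even part, defined in \ref{killing}. Proposition
\ref{trace} and Lemma \ref{killing} identify $H$ with $R^*\Ind\Mev$ as an
$R$-module. They identify $\res$ with the map $\Ui\to\Ind\Mev$ of \ref{phi}.
The $a_j$ form a basis of $k\ot R$ over $Z$. So Step c) says that $H$ lies in
degree $0$ and that $\Ui\ot_Z(k\ot R)\to\Ind\Mev$ is bijective. It remains
to tensor with the free $(k\ot R)$-module $U^0$, since
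$\tM=\Mev\ot_{k\ot R}U^0$.

\Step{e} \emph{\textbf{i)} holds over $\A$.}

Over any ground ring, $R\Ind X$ is computed by the cobar complex
$C^n(X)=\cO(G)\ot\cO(B)^{\ot n}\ot X$. So \textbf{i)} asserts the exactness
of
\begin{equation}\label{cobar}
0\to\tU\to C^0(\tM)\to C^1(\tM)\to\cdots.
\end{equation}
Over $\A$ this complex is torsion free. By Lemma \ref{killing} \textbf{ii)}
and Step d), it becomes exact over $\C(t)$ and modulo every maximal ideal
$(t-c)$. Its cohomology is therefore a torsion module on which each $t-c$
acts invertibly, so it is zero.

\Step{f} \emph{\textbf{ii)} holds.}

Each $C^n(\tM)$ is flat over $U^0$, a ring of finite global dimension. Every
kernel in the exact complex \eqref{cobar} is an arbitrarily high syzygy,
hence flat. So \eqref{cobar} stays exact after tensoring with $L$ over $U^0$.
Finally, $C^n(\tM)\ot_{U^0}L=C^n(\tM\ot_{U^0}L)$.
\end{proof}

\section{Consequences for the quantum group.}

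\subsection{}
The theorem gives back, for all admissible $q$, the flatness part of Joseph
and Letzter's separation of variables theorem \cite{JL94}. It also gives
their version of Duflo's theorem; for this we use the deduction in \cite{BK}.

\subsubsection{}
\Coro \emph{\textbf{i)} $\Ui$ is flat over $Z$.
\textbf{ii)} If $k$ is a field and $q$ is not a root of unity, then $U^\tau$
acts faithfully on $M(\tau)$.}

\begin{proof}
We saw in Step f) that $\Ui\ot_ZU^0$ is flat over $U^0$. Since $U^0$ is free
over $Z$, this gives \textbf{i)}. In \textbf{ii)} we have $\Ur\subset U$, so
the annihilator is a $G$-submodule of $U^\tau$. It maps to zero in $M(\tau)$.
By Frobenius reciprocity it maps to zero in $\Ind M(\tau)\cong U^\tau$.
\end{proof}

\subsubsection{}
\Rem Step d) and Lemma \ref{killing} give
$$R\Ind\cO(B)_{\ad}\cong\cO(G)_{\ad}\ot_{R^W}R.$$
This is the statement to which Tanisaki reduces derived localization at a
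root of unity in \cite{T2}; see also the introduction to \cite{T3}.

\section{Appendix}
\subsection{}
We prove the three auxiliary statements that were used above.

\subsubsection{}\label{compare}
\Lemma \emph{Let $j:\cC'\to\cC$ be a dg functor over a field. Assume that
composition
$$\cC(j-,Y)\ot^{\mathbb L}_{\cC'}\cC(X,j-)\longrightarrow\cC(X,Y)$$
is a quasi-isomorphism for all $X,Y\in\cC$. Then $C(\cC',M)\to C(\cC,M)$ is a
quasi-isomorphism for every $\cC$-bimodule $M$.}

\begin{proof}
Both sides preserve quasi-isomorphisms, cones and direct limits. The bar
resolution therefore reduces us to $M=\cC(X,-)\ot\cC(-,Y)$. For this bimodule
the claim is the hypothesis, by Yoneda's lemma.
\end{proof}

\subsubsection{}\label{killing}
Let $\Mev\subset\tM$ be the sum of the subspaces
$U^-_{-\nu}K_{\nu+2\lambda}$, where $\lambda\in\Lambda$ and $U^-_{-\nu}$ is
the part of $U^-$ of weight $-\nu$. The description of $\Ui$ below goes back
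to Joseph and Letzter \cite{JL92,JL94}. For the even subalgebra at a root of
unity see \cite{LTV}.

\medskip\noindent
\Lemma \emph{\textbf{i)} Over a field, $\Ui\cong\cO(G)_{\ad}$ as $G$-modules
and $\Mev\cong\cO(B)_{\ad}$ as $B$-modules. The projection $\Ui\to\tM$ has
image in $\Mev$ and becomes restriction of functions. Right multiplication by
$e^\lambda$ becomes $m_{-\lambda}$.}

\emph{\textbf{ii)} If $k'$ is $\C(t)$ or a residue field of $\A$, then
$\Ui_\A\ot_\A k'=\Ui_{k'}$.}

\begin{proof}
\emph{Step a) The Killing form.} Extending the field if necessary, choose
$q^{1/2}$, of odd order if $q$ is a root of unity. We specialize from the
local ring of $k[t^{1/2}]$ at $q^{1/2}$. Put $t_i=t^{(\alpha_i,\alpha_i)/2}$.

Let $m\in\frac12\Z$. Counting simple zeros in the numerator and the
denominator shows that $\qb{m}{n}_{t_i}$ is regular at $q$. Suppose that
$t_i$ specializes to a root of unity of order $\ell_i$. Let $m_0$ be the
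integer in $[0,\ell_i)$ congruent to $m$ modulo $\ell_i\Z[\frac12]$. Then
$\qb{m}{\ell_in}_{t_i}$ specializes to the ordinary binomial coefficient
$\binom{(m-m_0)/\ell_i}{n}$. For every admissible $q$ we conclude:
\begin{itemize}
\item the characters $\chi_\mu:K_\beta\mapsto t^{(\mu,\beta)}$, for
$\mu\in\frac12\Lambda$, specialize to distinct characters of $\Ur^0$;
\item if $m\notin\Z$, then $\qb{m}{n}_{t_i}$ is nonzero at $q$ for infinitely
many $n$.
\end{itemize}

Let $(\ ,\ )$ be the Drinfeld pairing. It is perfect between the weight
spaces of $U^-$ and $\Ur^+$, and of $\Ur^-$ and $U^+$, because the PBW bases
are dual up to units, \cite[Chapter 8]{J}. The Killing form defines
$\kappa:U\to\Ur^*$ by
$$\kappa(yK_{\nu+\lambda}x)(y'K_{\nu'}hx')
=q^{(2\rho,\nu)}\,(y',x)\,(y,x')\,\chi_{-\lambda/2}(h).$$
Here $y\in U^-$ and $y'\in\Ur^-$ have weights $-\nu$ and $-\nu'$, and
$x\in U^+$, $x'\in\Ur^+$, $h\in\Ur^0$, $\lambda\in\Lambda$. It satisfies
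$\kappa(\ad(u)v)=\kappa(v)\circ\ad(Su)$. This is \cite[6.20]{J}, whose proof
for $\lambda\in\Lambda_r$ applies unchanged to $\lambda\in\Lambda$.

Thus $\kappa$ identifies $U$ with the span of the functionals
$\xi^-\ot\chi_\mu\ot\xi^+$, where $\mu\in\frac12\Lambda$ and $\xi^\pm$ lie in
the graded duals of $\Ur^\pm$. A matrix coefficient is such a sum with all
$\mu\in\Lambda$, as one sees by inserting a weight basis. It is also
ad-finite. So $\cO(G)\subset\kappa(\Ui)$.

\Step{b} \emph{The Borel subgroup.} Restricting to $\Ur(B)$ means putting
$y'=1$. This identifies $\tM$ with the span of the $\chi_\mu\ot\xi^+$. It
identifies $\Mev$ with the span of those with $\mu\in\Lambda$, which is
$\cO(B)$. Right multiplication by $K_{2\lambda}$ replaces $\mu$ by
$\mu-\lambda$. So $e^\lambda$ acts as $m_{-\lambda}$.

\Step{c} \emph{$\kappa(\Ui)\subset\cO(G)$.} Let $f\in\kappa(\Ui)$. The
functionals $f\circ\ad(u)$ span a finite dimensional subspace of $\kappa(U)$.
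Call a weight vector of $\Ur^-\Ur^0$ \emph{deep} if its weight has
sufficiently large negative height. If $u$ is deep, then $f\circ\ad(u)=0$,
and the whole subspace vanishes on $u\Ur$. Now use the identity
$$f(vS(u))=\sum\bigl(f\circ\ad(u_2)\bigr)\bigl(S^{-1}(u_1)v\bigr).$$
If $u$ is deep enough, then $u_1$ or $u_2$ is deep in every term. So $f$ is
killed by all deep enough elements under the regular action $(uf)(v)=f(vu)$.

For this action $\Ur^0\Ur^+f$ is a finite dimensional sum of weight spaces,
by the description of $\kappa(U)$. By the commutation relations it too is
killed by all deep enough elements. Hence $\Ur f$ is finite dimensional.

Let $\mu$ be a weight of $\Ur f$ that is maximal in its coset modulo
$\Lambda_r$, and put $m=\langle\mu,\alpha_i^\vee\rangle$. On this weight
space $E_i^{(n)}F_i^{(n)}$ acts by $\qb{m}{n}_{t_i}$, which must vanish at
$q$ for large $n$. By Step a), $m\in\Z$. So $\Ur f$ is a $G$-module, and
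$f(v)=(vf)(1)$ is a matrix coefficient. This proves \textbf{i)}.

\Step{d} The submodule $\Ui_\A=U_\A\cap\Ui_{\C(t)}$ is saturated in $U_\A$,
so the map in \textbf{ii)} is injective. The expansion of matrix coefficients
in Step a) is valid over $\A$, so $\cO_\A(G)\subset\kappa(\Ui_\A)$. Since
$\cO(G)$ commutes with base change, the map is onto by \textbf{i)}.
\end{proof}

\subsubsection{}\label{demazure}
The last lemma is the quantum form of Demazure's description of induction,
\cite{APW,RH,Wo}. Since the assumptions on $k$ and $q$ vary in the
literature, we derive it from (R) and (K). The use of extremal weights is in
the spirit of \cite{vdK}.

\medskip\noindent
\Lemma \emph{Over a field, the natural map
$\theta:R\Ind\to R\Ind_{i_1}\cdots R\Ind_{i_N}$ is an isomorphism on bounded
below complexes of $B$-modules. In particular $R\Ind$ has cohomological
dimension at most $N$ and preserves finite dimensionality of cohomology.}

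\begin{proof}
Write $\Phi=R\Ind$ and $D_i=R\Ind_i$, regarded as endofunctors of the derived
category of $B$-modules. Let $\theta_{N+1}:\Phi\to\mathrm{id}$ be evaluation,
and let $\theta_m:\Phi\to D_{i_m}\cdots D_{i_N}$ be the $P_{i_m}$-linear lift
of $\theta_{m+1}$. Then $\theta=\theta_1$.

By (K), $\Ind Y\to Y$ is onto when $Y$ is finite dimensional with
antidominant weights. Dualizing, we see that every finite dimensional
$B$-module embeds in $Y'\ot k_{-\lambda}$, for a finite dimensional
$G$-module $Y'$ and a dominant $\lambda$. By resolutions, direct limits and
the tensor identity, it suffices to treat $k_{-\lambda}$. Let $C$ be the cone
of $\theta$ at $k_{-\lambda}$.

Call a complex \emph{small} if its cohomology is finite dimensional and all
its weights are shorter than $\lambda$. By (R), each $D_i$ preserves small
complexes. So does $\Phi$, by induction on the length of a weight $\mu$. For
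antidominant $\mu$ this is (K). If $\langle\mu,\alpha_i^\vee\rangle>0$, then
$\Phi k_\mu=\Phi D_ik_\mu$, and the weights of $D_ik_\mu$ are shorter than
$\mu$.

We claim that $C$ is small. No weight longer than $\lambda$ occurs in $C$.
Let $|\eta|=|\lambda|$, and let $\pi_i\eta$ be whichever of $\eta$ and
$s_i\eta$ pairs nonpositively with $\alpha_i^\vee$. By (R), if $X$ has no
weights longer than $\lambda$, then $D_iX\to X$ is a quasi-isomorphism in
weight $\pi_i\eta$. Characters of $P_i$-modules are $s_i$-invariant. So
$\theta_m$ is a quasi-isomorphism in weight $\eta$ as soon as $\theta_{m+1}$
is one in weight $\pi_{i_m}\eta$. The weight $\pi_{i_N}\cdots\pi_{i_1}\eta$
is antidominant, since our word is a reduced expression of $w_0$. In that
weight $\theta_{N+1}$ is bijective by (K). This proves the claim.

The group $H^*(B,k_{\mu-\lambda})$ vanishes unless $\mu-\lambda$ is a sum of
positive roots, and then $|\mu|\ge|\lambda|$. Hence
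$H^*(B,X\ot k_{-\lambda})=0$ for small $X$. The tensor identity gives
$H^*(B,X\ot D_iY)\cong H^*(B,D_iX\ot Y)$, and likewise for $\Phi$. It follows
that $H^*(B,X\ot C)=0$ for every small $X$. Taking for $X$ the dual of $C$,
we get $\Ext^*_B(C,C)=0$. So $C=0$.
\end{proof}

\end{document}
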